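\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{sclaim}[theorem]{Subclaim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cat}{{}^{\frown}}

\newenvironment{PROOF}[1]
{\begin{proof}[Proof of #1]\renewcommand{\qedsymbol}{$\square_{\text{#1}}$}}
{\end{proof}}

\numberwithin{equation}{section}

\begin{document}

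\title[Separating weak Borel chromatic numbers]
{A short proof of the separation of three weak Borel chromatic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Po\'or and Shelah that the weak Borel
chromatic numbers of $\bbG_0$, $\bbG_1$ and $E_0$ and the continuum can be given
any values $\lambda_0\leq\lambda_1\leq\lambda_\infty\leq\kappa$ that equal their
own $\aleph_0$-th powers, while $\cov(\cM)=\mathfrak d=\aleph_1$. The forcing
conditions are closed sets invariant under arbitrarily small translations.
Translating the generic filter reduces the main step to an elementary lemma on
finite independent sets.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The study of Borel colorings of graphs on Polish spaces goes back to Kechris,
Solecki and Todor\v{c}evi\'c \cite{KST}. The \emph{weak Borel chromatic number}
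of such a graph is the least number of independent Borel sets needed to cover its
vertices. By the dichotomy of \cite{KST}, the graph $\bbG_0$ has the smallest
uncountable value among analytic graphs, and this value is at least $\cov(\cM)$.
Two larger graphs on $2^\omega$ are the Hamming graph $\bbG_1$ and the graph $E_0$
of eventual equality.

Geschke \cite{Ge} showed that the weak Borel chromatic numbers of all locally
countable $F_\sigma$ graphs can be at most $\aleph_1$ while the continuum is large.
Gaspar and Geschke \cite{GG} used countable support iterations to separate $\bbG_0$
from $\bbG_1$, and $\bbG_1$ from $E_0$. Zapletal \cite{Za} developed a general
theory of forcings associated with hypergraphs, including their products. He proved,
for example, that in the Silver extension the compact independent sets coded in the
ground model still cover the vertices of a closed acyclic graph. See \cite{AZ} and
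\cite{BG} for related results.

Po\'or and Shelah \cite{PS} separated the three numbers from one another, from
$\cov(\cM)$ and from the continuum in a single model (Theorem~\ref{main} below).
They force with a countable support product made up of four blocks. The difficult
point is that every real lies in a closed independent set coded by the appropriate
initial part of the product. To prove this they classify the ways in which a name
for a real can depend on each splitting of a condition, and they maintain the
classification through a fusion with separate cases for the different blocks.

We reprove the full theorem without this classification. The four-block product
and the reduction to the covering statement are taken from \cite{PS}. Our first
three kinds of factors are variants of the ones used there, but we replace Sacks
forcing by a translation invariant poset. All factors then have one definition, and
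a stage of a fusion consists of one condition and one finite group of translations.
Evaluating a name by translates of the generic filter gives a finite set of reals,
and the only requirement during the fusion is that certain subsets of it stay
independent. This is what Lemma~\ref{comb} provides.

Translating a generic filter to produce an edge, as in Claim~\ref{avoid}, is an
argument of Zapletal \cite[\S2.1]{Za}. The tools in Lemma~\ref{comb} are also
familiar: the $\Delta$-system proof that the finite independent sets of a locally
countable graph form a ccc poset, and the count which shows that a large cube is not
a union of few forests. No result of \cite{PS}, \cite{GG} or \cite{Za} is used.

\section{Preliminaries and notation}

We regard $2^\omega$ as a compact group under coordinatewise addition modulo $2$.
The subgroup generated by $v_0,\dots,v_{j-1}$ is written $\langle v_l:l<j\rangle$.
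A subset of $2^\omega$ is \emph{$n$-small} if the first $n$ digits of each of its
elements are $0$. For $t\in2^{<\omega}$ we put $[t]=\{x\in2^\omega:t\subseteq x\}$.
Clopen subsets of $2^\omega$ are identified with their finite codes.

Graphs have no loops, and a set is \emph{independent} if no two of its points are
adjacent. For a graph $G$ on $2^\omega$, $I_G$ is the $\sigma$-ideal generated by
the independent Borel sets, and $\cov(I_G)$ is the least number of members of $I_G$
that cover $2^\omega$. When it is uncountable, this is the weak Borel chromatic
number of $G$. In a forcing notion, stronger conditions are smaller.

Besides the basic theory of forcing and the inequalities
$\aleph_1\leq\cov(\cM)\leq\mathfrak d$ (see \cite{BJ}), we use only the
$\Delta$-system lemma. An indexed family of sets is a \emph{$\Delta$-system with
root $R$} if any two members with different indices have intersection $R$.

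\begin{fact}[\cite{ER}, \cite{Ku}]\label{delta}
Let $m\in\omega$. An infinite (uncountable) indexed family of sets of size at most
$m$ has an infinite (uncountable) subfamily that is a $\Delta$-system. Under
$\mathbf{CH}$, an indexed family of $\aleph_2$ countable sets has a subfamily of
size $\aleph_2$ that is a $\Delta$-system.
\end{fact}

\section{The forcing construction}

As in \cite{KST}, fix $\mathfrak s_k\in2^k$ for $k\in\omega$ so that every
$t\in2^{<\omega}$ is an initial segment of some $\mathfrak s_k$.

\begin{definition}
The graphs $\bbG_0\subseteq\bbG_1\subseteq\bbG_\infty=E_0$ on $2^\omega$ have the
following edges.
\begin{itemize}
\item $\bbG_0$ joins $\mathfrak s_k\cat0\cat x$ to $\mathfrak s_k\cat1\cat x$, for
$k\in\omega$ and $x\in2^\omega$.
\item $\bbG_1$ joins two points if they differ in exactly one digit.
\item $E_0$ joins two distinct points if they differ in finitely many digits.
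\end{itemize}
\end{definition}

\begin{observation}\label{graphs}
In $E_0$ every point has countably many neighbors. In $\bbG_1$ two distinct points
have at most two common neighbors. The graph $\bbG_0$ is acyclic.
\end{observation}

\begin{PROOF}{Observation \ref{graphs}}
The first two statements are immediate. Given a cycle in $\bbG_0$, let $k$ be the
largest position changed by one of its edges. All its vertices agree beyond $k$, so
only one of its edges changes position $k$. But a cycle changes each position an
even number of times.
\end{PROOF}

\begin{theorem}[Po\'or--Shelah]\label{main}
Assume $\mathbf{CH}$. Let $\lambda_0\leq\lambda_1\leq\lambda_\infty\leq\kappa$ be
infinite cardinals, each equal to its own $\aleph_0$-th power. Then there is a
cardinal preserving forcing extension in which
\[
\begin{gathered}
\cov(\cM)=\mathfrak d=\aleph_1,\qquad 2^{\aleph_0}=\kappa,\\
\cov(I_{\bbG_0})=\lambda_0,\qquad \cov(I_{\bbG_1})=\lambda_1,\qquad
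\cov(I_{E_0})=\lambda_\infty.
\end{gathered}
\]
\end{theorem}

\begin{PROOF}{Theorem \ref{main}}
Throughout, $\iota$ ranges over $\{0,1,\infty\}$. Choose $0=k_0<k_1<\cdots$ so that
each $t\in2^{k_n}$ is an initial segment of some $\mathfrak s_k$ with
$k_n\leq k<k_{n+1}$.

\begin{definition}\label{poset}
Let $\alpha<\kappa$.
\begin{enumerate}[label=(D\arabic*)]
\item The \emph{$\alpha$-moves} are the following finite subgroups of $2^\omega$.
\begin{itemize}
\item If $\alpha<\lambda_0$: for each $n$, the group of all sequences that vanish
outside $[k_n,k_{n+1})$.
\item If $\lambda_0\leq\alpha<\lambda_1$: the groups $\{0,v\}$, where $v$ has
exactly one nonzero digit.
\item If $\lambda_1\leq\alpha<\lambda_\infty$: the groups $\{0,v\}$, where $v\neq0$
has finitely many nonzero digits.
\item If $\lambda_\infty\leq\alpha$: the groups $\{0,v\}$, where $v\neq0$ is
arbitrary.
\end{itemize}
\item $\bbP_\alpha$ consists of the nonempty closed sets $P\subseteq2^\omega$ such
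that for every $n$ there is an $n$-small $\alpha$-move $K$ with $P+K=P$.
\item $\bbQ$ consists of the sets
$p=\prod_{\alpha<\kappa}p(\alpha)\subseteq(2^\omega)^\kappa$ such that
$p(\alpha)\in\bbP_\alpha$ for all $\alpha$, and
$\supp(p)=\{\alpha:p(\alpha)\neq2^\omega\}$ is countable. It is ordered by
inclusion. For $S\subseteq\kappa$ let $\bbQ_S=\{p\in\bbQ:\supp(p)\subseteq S\}$.
\item $\Gamma$ is the group of those elements of $(2^\omega)^\kappa$, in the ground
model $V$, that have finitely many nonzero coordinates. We regard an $\alpha$-move
as a subgroup of $\Gamma$ by placing it on coordinate $\alpha$.
\end{enumerate}
For $h\in\Gamma$, $p\in\bbQ$ and $\lambda\leq\kappa$, we obtain
$h\rest\lambda\in\Gamma$ and $p\rest\lambda\in\bbQ_\lambda$ by replacing all
coordinates from $\lambda$ on by $0$ and by $2^\omega$, respectively.
\end{definition}

\begin{observation}\label{basic}\leavevmode
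\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item\label{edge} If $\alpha<\lambda_\iota$, then every coset of an $\alpha$-move in
$2^\omega$ contains an edge of $\bbG_\iota$.
\item\label{open} Every nonempty relatively open subset of a condition contains a
condition.
\item\label{cover} If a condition $q$ is covered by finitely many conditions, then
these are predense below $q$.
\end{enumerate}
\end{observation}

\begin{PROOF}{Observation \ref{basic}}
For $\alpha<\lambda_0$, \ref{edge} follows from the choice of the $k_n$ and from
$\bbG_0\subseteq\bbG_\iota$. The other cases are immediate. Clause \ref{open} holds
because $[t]$ is invariant under every $|t|$-small move. For \ref{cover}, let
$r\leq q$, and let $p_0,\dots,p_j$ be a minimal subfamily covering $r$. Then
$r\setminus(p_1\cup\dots\cup p_j)$ is a nonempty relatively open subset of $r$
contained in $p_0$, and \ref{open} applies.
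\end{PROOF}

Let $\bfG\subseteq\bbQ$ be generic over $V$. By \ref{open},
\[
x_\alpha=\bigcup\{t\in2^{<\omega}: p(\alpha)\subseteq[t]\text{ for some }p\in\bfG\}
\qquad(\alpha<\kappa)
\]
are pairwise distinct elements of $2^\omega$. For $h\in\Gamma$ the map
$p\mapsto p+h$ is an automorphism of $\bbQ$. So $\bfG+h=\{p+h:p\in\bfG\}$ is also
generic, $V[\bfG+h]=V[\bfG]$, and the $\alpha$-th generic real of $\bfG+h$ is
$x_\alpha+h(\alpha)$.

We shall prove the following four statements.
\begin{enumerate}[label=$(\circledast)_{\arabic*}$,ref=$(\circledast)_{\arabic*}$]
\item\label{c1} $\bbQ$ has the $\aleph_2$-cc.
\item\label{c2} For each sequence of ordinals $\langle f(n):n\in\omega\rangle$ in
$V[\bfG]$ there is a sequence $\langle A_n:n\in\omega\rangle\in V$ of finite sets
such that $f(n)$ is the unique $\xi$ with $(r,\xi)\in A_n$ for some $r\in\bfG$.
\item\label{c3} For each $\iota$ and each $z\in2^\omega\cap V[\bfG]$ there is, in
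$V$, a countable set $c$ of pairs $(r,U)$, with $r\in\bbQ_{\lambda_\iota}$ and
$U\subseteq2^\omega$ clopen, such that
\[
C_c=\bigcap\{U:(r,U)\in c\text{ for some }r\in\bfG\}
\]
is $\bbG_\iota$-independent and contains $z$.
\item\label{c4} If $\alpha<\lambda_\iota$, then $x_\alpha$ belongs to no
$\bbG_\iota$-independent Borel set with a code in
$V[\bfG\cap\bbQ_{\kappa\setminus\{\alpha\}}]$.
\end{enumerate}

Let us see that they imply the theorem. By \ref{c2}, $\aleph_1$ is preserved, so by
\ref{c1} all cardinals are. Also by \ref{c2}, every element of $\omega^\omega$ is
dominated by one from $V$, so $\mathbf{CH}$ in $V$ gives
$\cov(\cM)=\mathfrak d=\aleph_1$. In $V$ we have
$|\bbQ_\lambda|^{\aleph_0}=\lambda$ whenever
$\lambda\in\{\lambda_0,\lambda_1,\lambda_\infty,\kappa\}$. Hence \ref{c2} gives
$2^{\aleph_0}\leq\kappa$, and the $x_\alpha$ give equality. Likewise there are only
$\lambda_\iota$ sets $c$ as in \ref{c3}, so
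$\cov(I_{\bbG_\iota})\leq\lambda_\iota$.

Finally, consider fewer than $\lambda_\iota$ many $\bbG_\iota$-independent Borel
sets. By \ref{c2}, each has a code in $V[\bfG\cap\bbQ_S]$ for some countable
$S\in V$. As $\lambda_\iota$ is uncountable, some $\alpha<\lambda_\iota$ lies in
none of these sets $S$. By \ref{c4}, $x_\alpha$ is not covered. Thus
$\cov(I_{\bbG_\iota})=\lambda_\iota$.

\begin{claim}\label{cc}
Statement \ref{c1} holds.
\end{claim}

\begin{PROOF}{Claim \ref{cc}}
Among any $\aleph_2$ conditions there are $\aleph_2$ whose supports form a
$\Delta$-system. By $\mathbf{CH}$ there are at most $\aleph_1$ possible restrictions
to the root. So two of the conditions agree on the root, and these are compatible.
\end{PROOF}

\begin{definition}\label{fusdef}
A \emph{fusion sequence} consists of conditions $p_n$, ordinals $\alpha_n<\kappa$ and
$n$-small $\alpha_n$-moves $K_n$, for $n\in\omega$, such that
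\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F1} $p_{n+1}+K_n\subseteq p_n$;
\item\label{F2} every element of $\bigcup_n\supp(p_n)$ equals $\alpha_n$ for
infinitely many $n$.
\end{enumerate}
We then put $H_0=\{0\}$ and $H_{n+1}=H_n+K_n$. These are finite subgroups of
$\Gamma$.
\end{definition}

In the recursions below we are free to choose $\alpha_n$ once $p_n$ is known. As
supports are countable, the usual bookkeeping takes care of \ref{F2}.

\begin{claim}\label{fusion}
For every fusion sequence there is $q\leq p_0$ such that, for each $n$, the set
$\{p_n+h:h\in H_n\}$ is predense below $q$.
\end{claim}

\begin{PROOF}{Claim \ref{fusion}}
Each $K_j$ lives on one coordinate, so $H_n$ is the product of its projections
$H_n(\alpha)$, and $p_n+H_n=\prod_\alpha(p_n(\alpha)+H_n(\alpha))$. These compact sets
decrease by \ref{F1}. Their intersection $q$ is therefore a product of nonempty
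closed sets, and $q+K_n=q$ for all $n$. By \ref{F2}, $q(\alpha)\in\bbP_\alpha$ for
$\alpha\in\bigcup_n\supp(p_n)$, while $q(\alpha)=2^\omega$ for all other $\alpha$.
So $q\in\bbQ$, and Observation~\ref{basic}\ref{cover} applies.
\end{PROOF}

\begin{claim}\label{reading}
Statement \ref{c2} holds.
\end{claim}

\begin{PROOF}{Claim \ref{reading}}
Let $\dot f$ name an $\omega$-sequence of ordinals. Below any given condition we
build a fusion sequence in which $p_n+h$ decides $\dot f(n)$ for every $h\in H_n$.
Start with $p_0$ deciding $\dot f(0)$. Given $p_n$, take an $n$-small
$\alpha_n$-move $K_n$ with $p_n+K_n=p_n$. Then choose $p_{n+1}\leq p_n$ in the
finitely many dense open sets $\{r:r+h\text{ decides }\dot f(n+1)\}$,
$h\in H_{n+1}$. The condition $q$ of Claim~\ref{fusion} forces that the sets
$A_n=\{(p_n+h,\xi):h\in H_n,\ p_n+h\Vdash\dot f(n)=\xi\}$ are as required.
\end{PROOF}

\begin{claim}\label{covering}
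Statement \ref{c3} holds.
\end{claim}

\begin{PROOF}{Claim \ref{covering}}
Fix $\iota$, write $\lambda=\lambda_\iota$, and let $\dot z$ name an element of
$2^\omega$. Given a generic filter $\bfG$ and $h\in\Gamma$, let $z_h$ be the value of
$\dot z$ under $\bfG+h$, and let $\dot z_h$ be a name for $z_h$. The value of
$\dot z_h$ under $\bfG+w$ is then $z_{h+w}$.

Let $\bbG^*$ be the graph on $\Gamma\times2^\omega$ that joins $(g,y)$ to $(g',y')$
when $g=g'$ and $\bbG_\iota$ joins $y$ to $y'$. It is a disjoint union of copies of
$\bbG_\iota$. For a finite subgroup $H$ of $\Gamma$ and $w\in\Gamma$ put
\[
F_w(H)=\{(h\rest\lambda,\,z_{h+w}):h\in H\}.
\]
Call a condition \emph{$H$-good} if it forces that $F_0(H)$ is $\bbG^*$-independent.
Every condition is $\{0\}$-good. Replacing $\bfG$ by $\bfG+w$ turns $F_0(H)$ into
$F_w(H)$, so by the forcing theorem
\begin{equation}\label{shift}
F_w(H)\text{ is independent}\iff\bfG+w\text{ contains an $H$-good condition.}
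\end{equation}

\begin{sclaim}\label{step}
If $p$ is $H$-good, $\alpha<\kappa$ and $n\in\omega$, then there are an $n$-small
$\alpha$-move $K$ and an $(H+K)$-good condition $p'$ with $p'+K\subseteq p$.
\end{sclaim}

We first derive the claim from the subclaim. An \emph{$n$-edge} is an edge of
$\bbG_\iota$ whose ends agree on $[n,\omega)$. Every edge is an $n$-edge for some
$n$. For two points that agree on $[n,\omega)$, adjacency depends only on their
first $n$ digits, so the $n$-edges form a closed subset of $2^\omega\times2^\omega$.
Hence every finite independent set is contained in a clopen set with no $n$-edge.
It follows that every $H$-good condition has an extension $r$ for which there are
clopen sets $U_g$ with no $n$-edge such that
$r\Vdash\dot z_h\in U_{h\rest\lambda}$ for all $h\in H$.

Use this and Subclaim~\ref{step} alternately, below any given condition. We get a
fusion sequence in which $p_n$ is $H_n$-good, together with clopen sets $U^n_g$ with
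no $n$-edge, such that $p_n\Vdash\dot z_h\in U^n_{h\rest\lambda}$ for $h\in H_n$.
Equivalently,
\begin{equation}\label{inU}
p_n+h\Vdash\dot z\in U^n_{h\rest\lambda}\qquad(h\in H_n).
\end{equation}
Let $q$ be given by Claim~\ref{fusion}, and let
\[
c=\bigl\{\bigl((p_n+h)\rest\lambda,\ U^n_{h\rest\lambda}\bigr):
n\in\omega,\ h\in H_n\bigr\}.
\]
Suppose $q\in\bfG$, and fix $n$. There is $h\in H_n$ with $p_n+h\in\bfG$. So
$C_c\subseteq U^n_{h\rest\lambda}$, and $C_c$ has no $n$-edge. Now take any
$h'\in H_n$ with $(p_n+h')\rest\lambda\in\bfG$. Since $H_n$ is the product of its
projections, it contains the element $h''$ that agrees with $h'$ below $\lambda$ and
with $h$ elsewhere. A common extension of $p_n+h$ and $(p_n+h')\rest\lambda$ extends
$p_n+h''$, so $p_n+h''\in\bfG$. By \eqref{inU}, $z_0\in U^n_{h'\rest\lambda}$. As $n$
was arbitrary, $q$ forces that $C_c$ is independent and contains $\dot z$.

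It remains to prove Subclaim~\ref{step}. For this we need a lemma about arbitrary
graphs. Two elements of the cube $2^N$ are \emph{neighbors} if they differ in exactly
one digit.

\begin{lemma}\label{comb}
Let $m\in\omega$, and let $F_w$ $(w\in W)$ be independent sets of size at most $m$ in
a graph $G$. In each of the following cases there are $w\neq w'$ such that
$F_w\cup F_{w'}$ is independent.
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item\label{La} $W$ is uncountable, and every vertex of $G$ has countably many
neighbors.
\item\label{Lb} $W$ is infinite, and any two distinct vertices of $G$ have finitely
many common neighbors.
\item\label{Lc} $W=2^N$ with $2m<N<\omega$, the graph $G$ is acyclic, and
$F_{w'}\cap F_{w''}\subseteq F_w$ whenever $w',w''$ are distinct neighbors of $w$.
\end{enumerate}
In case \ref{Lc}, the indices $w$ and $w'$ can be taken to be neighbors.
\end{lemma}

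\begin{PROOF}{Lemma \ref{comb}}
In cases \ref{La} and \ref{Lb} we may assume by Fact~\ref{delta} that the $F_w$ form
a $\Delta$-system with root $R$. The \emph{petals} $F_w\setminus R$ are pairwise
disjoint, and it suffices to find two petals with no edge between them.

In case \ref{La}, a fixed petal has countably many neighbors, so some other petal
contains none of them.

In case \ref{Lb}, fix $m+1$ petals and let $A$ be their union. Only finitely many
vertices have two neighbors in $A$, so some further petal contains no such vertex.
At most $m$ edges go from this petal to $A$. They miss one of the $m+1$ fixed petals.

In case \ref{Lc}, suppose that the conclusion fails. Choose a root in each component
of $G$, so that every edge of $G$ joins a vertex to its parent. Each edge of the cube
can then be written as $\{w,w'\}$ in such a way that some $y\in F_w$ has its parent
in $F_{w'}$. Assign one such pair $(w,y)$ to the edge. The cube has
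$N2^{N-1}>m2^N$ edges, so some pair $(w,y)$ is assigned to two edges $\{w,w'\}$ and
$\{w,w''\}$. The parent of $y$ lies in $F_{w'}\cap F_{w''}\subseteq F_w$,
contradicting the independence of $F_w$.
\end{PROOF}

\begin{PROOF}{Subclaim \ref{step}}
Write $F_w=F_w(H)$ and $m=|H|$. By \eqref{shift}, $F_w$ is independent whenever
$p\in\bfG+w$.

\smallskip
\noindent\emph{Case i: $\alpha<\lambda$.}
Take an $n$-small $\alpha$-move $K$ with $p+K=p$. As $H$ is finite, we can take $K$
so small that none of its nonzero elements has the form $h\rest\lambda$ with $h\in H$.
If $p\in\bfG$, then $p\in\bfG+v$ for all $v\in K$. So $F_0(H+K)$ is the union of the
independent sets $\{(g+v,y):(g,y)\in F_v\}$, $v\in K$. By the choice of $K$, no two of
these sets meet the same copy of $\bbG_\iota$. Hence $p'=p$ works.

\smallskip
In the remaining cases $\alpha\geq\lambda\geq\lambda_0$, so every $\alpha$-move has
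two elements. Call $v\neq0$ \emph{admissible} if $\{0,v\}$ is an $n$-small
$\alpha$-move. It suffices to find a generic filter $\bfG$, some $w\in\Gamma$ and an
admissible $v$ such that
\begin{equation}\label{goal}
p\in\bfG+w,\qquad p\in\bfG+w+v,\qquad F_w\cup F_{w+v}\text{ is independent.}
\end{equation}
Indeed, let $K=\{0,v\}$. Since $v\rest\lambda=0$, we have
$F_w(H+K)=F_w\cup F_{w+v}$. So the filter $\bfG+w$ contains $p$, $p+v$ and, by
\eqref{shift}, an $(H+K)$-good condition. Any common extension $p'$ of these three is
as required.

\smallskip
\noindent\emph{Case ii: $\alpha\geq\lambda$ and $\iota\in\{1,\infty\}$.}
In $V$, let $W$ consist of $0$ and the admissible $v$ with $p+v=p$. Since
$\alpha\geq\lambda_1$, this is a group. It has nonzero elements arbitrarily close to
$0$, so it is infinite and has no isolated points. If $\iota=\infty$, then
$\alpha\geq\lambda_\infty$, and $W$ is closed in $2^\omega$ because $p(\alpha)$ is.
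In that case $W$ is uncountable, and it remains so after forcing, by
Claim~\ref{reading}.

Take any generic $\bfG$ containing $p$. Then $p\in\bfG+w$ for all $w\in W$. In
$V[\bfG]$, Observation~\ref{graphs} lets us apply Lemma~\ref{comb} to $\bbG^*$, using
\ref{La} if $\iota=\infty$ and \ref{Lb} if $\iota=1$. We get $w\neq w'$ in $W$ with
$F_w\cup F_{w'}$ independent, and \eqref{goal} holds with $v=w+w'$.

\smallskip
\noindent\emph{Case iii: $\alpha\geq\lambda$ and $\iota=0$.}
Say that a condition \emph{settles} $u,u'\in\Gamma$ if it either forces
$\dot z_u=\dot z_{u'}$, or decides $\dot z_u(k)$ and $\dot z_{u'}(k)$ with different
values for some $k$. For each pair, such conditions form a dense open set. Let
$N=2m+1$. Choose recursively conditions $p\geq r_0\geq\dots\geq r_{N-1}$ and
admissible $v_0,\dots,v_{N-1}$ such that
\[
r_j\text{ settles all }u,u'\in H+\langle v_l:l<j\rangle,
\qquad\text{and}\qquad r_j+v_j=r_j.
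\]
Let $\bfG$ be generic and contain $r_{N-1}$. By downward induction on $j$,
\begin{equation}\label{tail}
r_j\in\bfG+a\qquad\text{for all }a\in\langle v_l:j\leq l<N\rangle.
\end{equation}
In particular, $p\in\bfG+w$ for all $w\in\langle v_l:l<N\rangle$. We show that for
such $w$, and $i<j<N$,
\begin{equation}\label{meet}
F_{w+v_i}\cap F_{w+v_j}\subseteq F_w.
\end{equation}

A point of the intersection has the form
\[
(h\rest\lambda,\,z_{h+w+v_i})=(h'\rest\lambda,\,z_{h'+w+v_j})
\qquad\text{with }h,h'\in H.
\]
Write $w=b+a$, where $b\in\langle v_l:l<j\rangle$ and
$a\in\langle v_l:j\leq l<N\rangle$. Put $u=h+b+v_i$ and $u'=h'+b$. Then $r_j$ settles
$u,u'$, and $z_{u+a}=z_{u'+a+v_j}$. That is, the value of $\dot z_u$ under $\bfG+a$
equals the value of $\dot z_{u'}$ under $\bfG+a+v_j$. Both filters contain $r_j$ by
\eqref{tail}, so $r_j$ cannot give different values to $\dot z_u(k)$ and
$\dot z_{u'}(k)$. Hence $r_j\Vdash\dot z_u=\dot z_{u'}$. Evaluating under $\bfG+a$, we
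get $z_{u+a}=z_{u'+a}=z_{h'+w}$. So our point is $(h'\rest\lambda,z_{h'+w})\in F_w$,
which proves \eqref{meet}.

Attach to each $\sigma\in2^N$ the set $F_w$ with $w=\sum_{l<N}\sigma(l)v_l$. As
$\bbG^*$ is acyclic, \eqref{meet} and Lemma~\ref{comb}\ref{Lc} give
$w\in\langle v_l:l<N\rangle$ and $j<N$ with $F_w\cup F_{w+v_j}$ independent. Thus
\eqref{goal} holds with $v=v_j$.
\end{PROOF}

This completes the proof of \ref{c3}.
\end{PROOF}

\begin{claim}\label{avoid}
Statement \ref{c4} holds.
\end{claim}

\begin{PROOF}{Claim \ref{avoid}}
Let $B$ be a Borel set whose code has a $\bbQ_{\kappa\setminus\{\alpha\}}$-name, and
suppose $x_\alpha\in B$. Take $p\in\bfG$ forcing this, and an $\alpha$-move $K$ with
$p+K=p$. For $v\in K$ the generic filter $\bfG+v$ contains $p$, and it has the same
intersection with $\bbQ_{\kappa\setminus\{\alpha\}}$ as $\bfG$. It therefore
interprets the code in the same way, and so $x_\alpha+v\in B$. Hence
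$x_\alpha+K\subseteq B$. By Observation~\ref{basic}\ref{edge}, $B$ is not
$\bbG_\iota$-independent.
\end{PROOF}

All of \ref{c1}--\ref{c4} are now established.
\end{PROOF}

\begin{remark}
The proof of Claim~\ref{covering} uses only that $\bbG_\iota$ is a countable union of
closed sets and satisfies the relevant hypothesis of Lemma~\ref{comb}. So it applies
to any $F_\sigma$ graph $G$ on $2^\omega$ coded in $V$. In the extension,
$\cov(I_G)\leq\lambda_0$ if $G$ is forced to be acyclic, $\cov(I_G)\leq\lambda_1$ if
it is forced that two distinct vertices have finitely many common neighbors, and
$\cov(I_G)\leq\lambda_\infty$ if $G$ is forced to be locally countable.
\end{remark}

\end{document}
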